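# Ternary Synchronization Strings with Gap 1/48

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Fu, Qiao and Tao proved that synchronization strings exist over three symbols. They obtained the gap $1/2002$ by hand, and every gap below $1/216$ with computer assistance. We construct ternary synchronization strings of every length with gap $1/48$. The proof uses no computer search, and the construction runs in deterministic polynomial time.

We view a ternary word as a zigzag walk on $\mathbb Z_3$, described by its valleys and its peaks. The valleys follow one fixed periodic sequence, and the peaks are random. The valleys separate adjacent intervals at nearly every displacement, so randomness is needed for only one displacement in 21.

## 1 Introduction

Three symbols are the fewest that support synchronization strings of every length. This paper asks how well three symbols can synchronize.

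### 1.1 Motivation and previous work

Haeupler and Shahrasbi [HS17] introduced synchronization strings as position labels that let a receiver undo insertions and deletions. Write $\operatorname{ED}(X,Y)=|X|+|Y|-2\operatorname{LCS}(X,Y)$ for the insertion–deletion distance.

**Definition 1.1.** A word is an *$\varepsilon$-synchronization string* if all adjacent nonempty factors $X,Y$ satisfy $\operatorname{ED}(X,Y)>(1-\varepsilon)(|X|+|Y|)$. We call $1-\varepsilon$ the *gap*.

Cheng, Haeupler, Li, Shahrasbi and Wu [CHL+19] showed that four symbols allow a positive gap and two do not. Xu, Fu, Qiao and Tao [XFQT26] settled the ternary case by applying the local lemma to Brinkhuis substitutions. Their computer-assisted range $\varepsilon>215/216$ is the best previous result we know of. In the other direction, the exhaustive search reported in the appendix of [CHL+19] excludes ternary gaps above $1/13$.

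### 1.2 Our results

**Theorem 1.2.** There is a two-sided infinite ternary word in which all adjacent nonempty factors satisfy
$$\operatorname{ED}(X,Y)>\frac{|X|+|Y|}{48}.$$
In particular, ternary $47/48$-synchronization strings exist at every length.

**Theorem 1.3.** A deterministic algorithm, given $n$, outputs a ternary $47/48$-synchronization string of length $n$ in time polynomial in $n$.

The gap is $4.5$ times the computer-assisted gap of [XFQT26], whose construction is randomized, and more than 41 times their computer-free gap. We do not determine the optimal gap. Theorem 1.2 is within a factor $48/13<4$ of it.

### 1.3 Proof overview

**Turns.** A good alignment of two adjacent factors must match most turning points of the walk. Each turn that it misses costs a deletion, apart from losses at the two ends. Changing the displacement between matched turns costs at least three deletions.

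**Displacements out of phase.** The valley sequence has period 21. At every other displacement it disagrees with itself in at least three places out of seven. Local rules for the peaks, and one rare forbidden event, handle the shortest displacements.

**Displacements in phase.** At multiples of 21 the valleys agree, and the peaks must supply the distance. Two $2\times2$ matrices describe their disagreements. An alignment may leave such a displacement for a while, but the valleys make this expensive. A potential argument then avoids all the bad events at once.

### 1.4 Related work

The zigzag description is a form of Pansiot's encoding [Pan84], and is equivalent to Shur's walks in $K_{3,3}$ [Shu10]. Shur used these walks to detect exact squares, and Section 2 extends that use to approximate squares. Such squares were studied under the LCS distance by Camungol and Rampersad [CR16].

The plan of excluding short repetitions by structure and long ones by randomness comes from [CHL+19, XFQT26]. Our potential argument is a weighted form of Miller's [Mil12], and is related to Rosenfeld's counting method and deterministic strategy for square-free words [Ros26]. The proofs below depend on none of these results.

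**Organization.** Section 2 treats alignments and Section 3 defines the source. Sections 4 and 5 prove Theorems 1.2 and 1.3. Appendix A contains the arithmetic.

## 2 Preliminaries

### 2.1 Zigzag words

Let $v=(v_i)_{i\in\mathbb Z}$ be a sequence in $\mathbb Z_3$ with $v_{i+2}\ne v_i$ for all $i$. Define $r_i\in\{2,3,4\}$ by $r_i\equiv(-1)^i(v_{i+1}-v_i)$. The *zigzag word* $Z(v)$ lists the points of the walk that goes from $v_i$ to $v_{i+1}$ in $r_i$ steps equal to $(-1)^i$. The position at which the walk reaches $v_i$ is *turn $i$*.

Neighboring letters differ, and no two turns are adjacent. The turns are exactly the positions whose two neighbors are equal. The three letters around turn $i$ determine $v_i$ and the parity of $i$. Since $r_{i+1}-r_i\equiv\pm(v_{i+2}-v_i)$, we have
$$r_i\ne r_{i+1},\qquad 5\le r_i+r_{i+1}\le7.\tag{1}$$

### 2.2 Alignments

Fix adjacent factors $X,Y$ of $Z(v)$ and an optimal alignment, which leaves $\operatorname{ED}=\operatorname{ED}(X,Y)$ letters unmatched. The *cost* of a part of the alignment is its number of unmatched letters.

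A turn is *interior* if it and both its neighbors lie in the same one of $X,Y$. Interior turns $a$ of $X$ and $b$ of $Y$ form a *locked pair* if the three letters around $a$ are matched to the three around $b$. Then $v_a=v_b$ and $b-a=2p$ for an integer $p\ge1$, the *shift* of the pair. Put $L(a,b)=r_a+\dots+r_{b-1}$.

The locked pairs cut the alignment into *pieces*. A piece between two locked pairs is *inner*, and the others are *end pieces*.

**Lemma 2.1.** Let a piece have cost $c$ and contain $m$ unlocked interior turns of $X$ and $m'$ of $Y$.

- (a) We have $m+m'\le2c$.
- (b) If the piece is inner and its bounding shifts differ by $h\ge0$, then $|m-m'|=2h$ and $c\ge3h$.
- (c) If it is an end piece next to a locked pair and $\max\{m,m'\}\ge2$, then $c\ge2$.

*Proof.* (a) A *defect* is a part of positive cost between consecutive matched pairs of letters, or before the first or after the last such pair. We include its bounding letters. Every unlocked interior turn lies in a defect of its own piece. If it lies in two defects, count it half in each.

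Suppose a defect has $\alpha$ unmatched letters in $X$ and $\beta$ in $Y$. At an end of the alignment, it contains at most $\alpha+\beta$ interior turns. Elsewhere it contains at most $\lceil(\alpha+2)/2\rceil+\lceil(\beta+2)/2\rceil$, which is at most $2(\alpha+\beta)$ when $\alpha+\beta\ge2$.

In the remaining case the defect aligns $xyz$ with $xz$. Here $x\ne z$, so $y$ is not a turn. If the defect contains three interior turns, then by symmetry we may assume that both copies of $z$ are among them. They are followed by $y$ and $x$, which cannot be matched to each other. So these two turns also lie in the next defect, and the count is 2.

(b) The first assertion is the definition of the shift. Say $m=m'+2h$. If $m'\ge2h$, then (a) gives $c\ge m'+h\ge3h$. Otherwise, the two sides consist of $m+1$ and $m'+1$ runs of equal steps. By (1), their lengths differ by at least $5h-m'-1$ for odd $m'$, and by at least $5h-m'-2$ for even $m'$. Both bounds are at least $3h$.

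(c) If $c\le1$, then $\{m,m'\}=\{0,2\}$ by (a). From the locked pair, one word continues for at least $2+3+1$ steps and the other for at most 4. This forces $c\ge2$. ∎

Call $(X,Y)$ a *violation* if $48\operatorname{ED}\le|X|+|Y|$.

**Lemma 2.2.** A violation has a locked pair. Each of its locked pairs $(a,b)$, of shift $p$, satisfies
$$47\operatorname{ED}\le2L(a,b)\le14p.\tag{2}$$

*Proof.* Suppose there is no locked pair. A word with $m$ interior turns has at most $4m+5$ letters, so Lemma 2.1(a) gives $|X|+|Y|\le8\operatorname{ED}+10$. In a violation this forces $\operatorname{ED}=0$. Then $X=Y$ has no interior turn, so $XY$ is $xx$, $xyxy$, $xyzxyz$, $xyzxxyzx$ or $xyzxyxyzxy$. None of these occurs in $Z(v)$.

Now split $X=X_1X_2$ and $Y=Y_1Y_2$ just before turns $a$ and $b$. Then $L(a,b)=|X_2|+|Y_1|$, while $|X_1|-|Y_1|+|Y_2|-|X_2|\le\operatorname{ED}$. Hence $|X|+|Y|\le2L(a,b)+\operatorname{ED}$. The second inequality in (2) follows from (1). ∎

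Choose a locked pair $(a,b)$ of shift $p$ as the *base*. Let $a^*$ be the last interior turn of $X$ and $b^*$ the first of $Y$. Since $b^*-a^*\le2$, the *window*
$$W=\{b^*-2p,\dots,a^*\}$$
has at least $2p-1$ elements. An index $i\in W$ stands for turn $i$ of $X$ if $i\ge a$, and for turn $i+2p$ of $Y$ if $i\le a$. Each locked pair or piece *owns* the indices that stand for its turns. This partitions $W$ into consecutive intervals.

An inner piece with $h\ge1$ is a *slip* of *size* $h$. The slips cut the alignment into *stretches*, and all locked pairs of a stretch have the same shift $p'$. An index $i$ owned by the stretch is a *mismatch* if $v_i\ne v_{i+2p'}$ when $i\ge a$, or if $v_{i+2p}\ne v_{i+2p-2p'}$ when $i\le a$.

**Lemma 2.3.**

- (a) The cost of a stretch is at least its number of even mismatches, and at least its number of odd mismatches.
- (b) A slip of size $h$ and cost $c$ that owns $n$ even indices satisfies $c-n\ge h$ and $7c-3n\ge15h$.
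- (c) If $\operatorname{ED}\le1$, then at most $\operatorname{ED}$ indices $i\in W$ have $v_i\ne v_{i+2p}$.

*Proof.* Locked pairs own no mismatches. By Lemma 2.1(a), an inner piece of a stretch owns at most $c$ indices. An end piece owns at most $2c$ consecutive indices, hence at most $c$ of each parity. This proves (a).

A slip owns at most $c+h$ indices, so $c-n\ge\lfloor(c-h)/2\rfloor\ge h$. Thus $7c-3n=4c+3(c-n)\ge15h$.

In (c) there is no slip. Pieces of cost 0 own nothing, and a piece of cost 1 owns at most one index by Lemma 2.1. ∎

## 3 The source: periodic valleys and random peaks

Write $V_t=v_{2t}$ for the *valleys* and $P_t=v_{2t+1}$ for the *peaks*. Set $V_0=P_0=0$, and let
$$V_{t+1}-V_t=\begin{cases}+1,&t\equiv2,3,4,5\pmod7,\\-1,&t\equiv6,0,1\pmod 7.\end{cases}$$
Then $V_0\cdots V_6=0212012$ and $V_{t+7}=V_t+1$, so $V$ has period 21.

The peak steps $d_t=P_t-P_{t-1}\in\{\pm1\}$ are divided into *chunks*, chosen independently and uniformly:
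$$\begin{aligned}(d_{7q+1},\dots,d_{7q+4})&\in\mathcal F=\pm\{{+}{+}{-}{+},\ {+}{+}{-}{-},\ {+}{+}{+}{-},\ {+}{-}{-}{+}\},\\(d_{7q+5},\dots,d_{7q+7})&\in\mathcal T=\pm\{{+}{+}{+},\ {+}{+}{-},\ {+}{-}{-}\}.\end{aligned}$$
We regard a chunk containing $d_t$ as containing the peak $P_t$. We use the following properties.

- No chunk begins with three alternating steps.
- No $\mathcal F$-chunk ends with three equal steps.
- The sum of a $\mathcal T$-chunk is uniform in $\mathbb Z_3$.
- The sum of an $\mathcal F$-chunk takes each value with probability at most $1/2$.

The *depth* of a shift is its distance from $21\mathbb Z$. A shift is *in phase* if its depth is 0. The next table lists the residues $t\bmod7$ for which $V_t=V_{t+p}$. For any other shift of the same depth, the set is a translate.

| $p$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|
| matches | none | 1,5 | 2,3,6 | 0,4 | 1,2 | 3,4,5,6 | none | 6,0,1 | 2,3,4 | 0,5 |
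| loss $E$ | 0 | 3 | 6 | 3 | 6 | 12 | 0 | 9 | 9 | 3 |

The last row has the following meaning. If $\mu$ of $n$ consecutive valleys mismatch at this depth, then $7\mu\ge3n-E$. To check this, note that every period has at least three mismatches, so intervals shorter than a period suffice. We set $E=0$ at depth 0.

**Lemma 3.1.** A locked pair of shift $21k$ has $L(a,b)\le138k+2$.

*Proof.* If $a$ is odd, then $r_{a-1}=r_{b-1}$. So in either case $L(a,b)$ is the sum of $21k$ consecutive pairs $(r_{2t},r_{2t+1})$. Pair $t$ is one of $(3,2),(2,4),(4,3)$ when $V$ rises at $t$, and one of $(2,3),(4,2),(3,4)$ when it falls.

Pairs 5 and 6 total at most 13, because $(4,3),(3,4)$ contradicts (1).

Pairs $0,1,2,3$ total at most 26. This is clear if neither pair 1 nor pair 2 has sum 7. If pair 1 is $(3,4)$, then either pair 2 is $(3,2)$, or pair 2 is $(2,4)$ and pair 3 is not $(4,3)$. The case in which pair 2 is $(4,3)$ is symmetric.

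Each period therefore saves 3 against the bound of 7 per pair. The endpoints cut at most one of these groups, so $L(a,b)\le147k-(9k-2)$. ∎

## 4 Ternary synchronization strings

For a part of the alignment that has cost $c$ and owns $n$ even indices, call $7c-3n$ its *surplus*. By Lemma 2.3, a stretch out of phase has surplus at least $-E$, and a slip of size $h$ has surplus at least $15h$. Losses of consecutive shifts add up to at most 18. So a slip between stretches of losses $E,E'$ satisfies
$$15h-\tfrac12(E+E')\ge6h.\tag{3}$$

### 4.1 Shifts out of phase

Our first bad event is a *6-repeat at $q$*. It occurs if $P_t=P_{t+6}$ for all $t\in[7q+1,7q+6]$, or for all $t\in[7q+2,7q+7]$.

**Lemma 4.1.** If there is no 6-repeat, then every violation has a locked pair in phase.

*Proof.* Suppose not, and take any base, of shift $p$. The window contains at least $p-1$ even indices.

*Case $p\le3$.* By (2) and Lemma 2.3(c), $W$ has no mismatch. This is impossible for $p=1$. For $p=2$, the table forces $W$ to consist of the indices of $P_{t-1},V_t,P_t$ with $t\equiv1$ or $5\pmod 7$. Then $d_t,d_{t+1},d_{t+2}$ alternate, although they begin a chunk. For $p=3$, the table forces $P_{t-1},V_t,P_t,V_{t+1},P_{t+1}$ with $t\equiv2$. Then $P_{t-1}=P_{t+2}$, so an $\mathcal F$-chunk ends with three equal steps.

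*Case $4\le p\le6$.* Now $W$ has at most one mismatch. For $p=4,5$ the table gives two. For $p=6$, the window must contain exactly five valleys, with residues $2,\dots,6$ or $3,\dots,7$. One of them mismatches, so the six peaks in $W$ all match. This is a 6-repeat.

*Case $p\ge7$, with a slip.* Here $\operatorname{ED}\ge3$, so (2) gives $p\ge11$. Summing (3) over the slips shows that the total surplus is at least $6-12$. Hence $7\operatorname{ED}\ge3p-9$, which contradicts (2).

*Case $p\ge7$, with no slip.* By the table, the number of valley mismatches is at least 6 for $p\in\{7,14,15,16\}$, at least 4 for $8\le p\le13$, and at least $(3p-15)/7$ for $p\ge17$. Each bound exceeds $14p/47$. ∎

### 4.2 Excursions

An *excursion* is a maximal sequence of consecutive slips and out-of-phase stretches. It is *inner* if it lies between two in-phase stretches, and *outer* otherwise. An inner excursion has *jump* $j$ if the shift after it minus the shift before it is $21j$.

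**Lemma 4.2.** Suppose the alignment has an in-phase stretch. Let an excursion have cost $c$ and own $n'$ odd indices.

- (a) If it is outer, then $c\ge n'$ or $7c\ge3n'+29$.
- (b) If it is inner with jump 0, then $c\ge n'$ or $7c\ge3n'+59$.
- (c) If it has jump $j\ne0$, then $7c\ge3n'-3+126|j|$.

*Proof.* Let it own $n$ even indices, so that $n'\le n+1$.

(a) We show that $c\ge n+1$ or the surplus is at least 32. Read the excursion away from the in-phase stretch. It consists of slips, each followed by a stretch, and each such couple has positive surplus. Let $H$ be the total size of the slips.

If $H\ge3$, take the fewest initial couples whose sizes total some $H_0\ge3$. Their stretches before the last have depth at most 2, and at most one has depth 2, so together they lose at most 3. The last loses at most 6 if $H_0\le5$, and at most 12 in any case. The surplus is thus at least $\min\{45-9,\,90-15\}=36$.

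If $H\le2$, only the last stretch can have depth 2, and all valleys at depth 1 mismatch. Let $f$ be the number of valleys of the last stretch that do not mismatch. Lemma 2.3 gives $c\ge n+H-f$, so we may assume $f\ge H$. Then $H=2$ and $f\ge2$. Matches at depth 2 are at least three apart, so the last stretch has $\mu\ge2(f-1)$ valley mismatches. Its surplus is at least $4\mu-3f\ge2$, and the slips add 30.

(b) If all its stretches have depth 1, then $c\ge n+1$. Otherwise, cut the excursion after its last stretch of depth at least 2. The argument for (a) applies to the first part. The second part has only stretches of depth 1, and its slips have total size at least 2. It therefore costs at least its number of valleys and has surplus at least 30. Altogether, $c\ge n+1$ or the surplus is at least 62.

(c) The slips have total size at least $21|j|$. Summing (3) gives surplus at least $126|j|$. ∎

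### 4.3 Patterns

We now describe the remaining violations in terms of the peaks alone. A shift of 21 corresponds to six chunks.

**Definition 4.3.** A *pattern of order $k\ge1$* consists of $6k-1$ consecutive chunks, called *slots*, and a family of disjoint intervals of slots, called *holes*. The chunk after the last slot is the *buffer*. A hole with $m$ peaks is of one of two kinds.

- An *outer hole* contains the first or last slot. It has jump $j=0$ and price $\lceil(3m+23)/7\rceil$.
- An *inner hole* may lie anywhere. It has a jump $j\in\mathbb Z$ and price $\lceil(3m+47)/7\rceil+6|j|$.

A slot outside the holes is *kept*. Its *partner* is the chunk $6(k+\sum j)$ places later, where the sum is over the holes to its left. We require that:

1. every hole with $j=0$ has price less than $m$;
2. the total price $\pi$ is at most $6k-1$;
3. the partners come in strictly increasing order, after the buffer.

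Let $M$ count the peaks in kept slots that differ from the corresponding peaks of their partners. The pattern *occurs* if $M+\pi\le6k-1$.

Every hole has price at least 8, so a pattern of order 1 has no holes. By condition 2, some slot is always kept.

**Proposition 4.4.** If there is no 6-repeat and no pattern occurs, then $Z(v)$ has no violation.

*Proof.* Take a violation. By Lemma 4.1, we may choose its first in-phase locked pair as the base, with shift $21k$. Lemmas 2.2 and 3.1 give $47\operatorname{ED}\le276k+4<282k$, so $\operatorname{ED}\le6k-1$.

The window contains $21k-1$ consecutive peaks, hence at least $6k-1$ whole chunks. Let the slots be the first $6k-1$ of these.

*Erasing slots.* Consider first an excursion covered by Lemma 4.2(a) or (b). If $c\ge n'$, erase nothing. Its cost pays for every peak that it owns.

If $c<n'$, erase each slot in which it owns at least two peaks. Put $e=1$ for an outer excursion and $e=2$ for an inner one. At most $e$ slots lie partly in the excursion. Let $\ell\le e$ of them contain just one of its peaks, and reserve $\ell$ units of cost for those peaks. The erased slots contain $m\le n'-\ell+2(e-\ell)$ peaks. Lemma 4.2 now gives
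$$7(c-\ell)\ge\begin{cases}3m+23,&\text{if the excursion is outer},\\3m+47,&\text{if it is inner}.\end{cases}$$

Next consider an excursion with jump $j\ne0$. It lies after the base, between locked pairs $(a_1,b_1)$ and $(a_2,b_2)$. Erase each slot containing a peak whose index in $v$ lies in $[a_1-1,a_2+1]$. If there is no such slot, erase the nearest slot. This erases $m\le n'+8$ peaks, and Lemma 4.2(c) gives $7c\ge3m+47+42|j|$.

*Forming holes.* Let the holes be the maximal intervals of erased slots. A hole is outer if only outer excursions contributed to it. Otherwise it is inner, and its jump is the sum of the contributing jumps. Costs are integers, so the unreserved costs of the contributing excursions cover its price.

Each kept slot is now compared with its partner at the in-phase shift in force at that point. A differing peak is paid for by an in-phase stretch (Lemma 2.3(a)), by an excursion with $c\ge n'$, or by a reserved unit. Hence $M+\pi\le\operatorname{ED}\le6k-1$.

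*Checking the conditions.* For an excursion with nonzero jump, the partners of earlier kept slots precede $b_1$, and those of later kept slots follow $b_2$. So the partners increase. Before the first such excursion they follow the buffer by definition. After it, they follow $b^*$. The buffer contains a peak before $b^*$, because the chunk preceding the first slot is not contained in $W$. This proves condition 3.

Finally, restore to kept slots every hole with $j=0$ and price at least $m$. This does not increase $M+\pi$. The restored slots take the shift of their kept neighbors, so condition 3 persists. We have found a pattern that occurs. ∎

### 4.4 Eliminating the bad events

The bad events are the 6-repeats and the occurrences of patterns. The *support* of a 6-repeat at $q$ consists of the four chunks starting at $d_{7q+1}$. The support of a pattern runs from its first slot to the chunk $6(k+\sum|j|)$ places after its last slot. Each event depends only on the steps in its support.

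Give each bad event $B$ an *estimator* $\varphi_B\ge\mathbf 1_B$. For 6-repeats and patterns of order 1, use the indicator. For patterns of order $k\ge2$, use
$$\varphi_B=u^{M+\pi-(6k-1)},\qquad u=\begin{cases}1/2,&\text{if there is no hole},\\1/4,&\text{otherwise}.\end{cases}$$

Number the chunks consecutively, and write the support of $B$ as $[s(B),e(B)]$. Put $z_n=1.1$ for a $\mathcal T$-chunk and $z_n=1.045$ for an $\mathcal F$-chunk. The *load* of chunk $n$ is
$$\sum_{B:\,e(B)=n}\mathbb E[\varphi_B]\prod_{s(B)\le i<n}z_i .$$

**Lemma 4.5.** The load of every chunk $n$ is less than $1-1/z_n$.

*Proof.* Appendix A proves the following upper bounds.

| events | $\mathcal T$-chunk | $\mathcal F$-chunk |
|---|---|---|
| 6-repeats | 0.0209 | 0 |
| order 1 | 0.0376 | 0.0247 |
| order $\ge2$, no holes | 0.0261 | 0.0130 |
| order $\ge2$, with holes | 0.0050 | 0.0041 |
| total | 0.0896 | 0.0418 |

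We have $1-1/1.1>0.0909$ and $1-1/1.045>0.0430$. ∎

*Proof of Theorem 1.2.* Fix a finite interval of chunks, and consider only the bad events supported in it. Choose the chunks from right to left, maintaining
$$\Psi_n=\sum_{B:\,s(B)\le n\le e(B)}\mathbb E[\varphi_B\mid\text{chunks}\ge n]\prod_{s(B)\le i<n}z_i<1.\tag{4}$$
Initially the sum is empty. Suppose $\Psi_{n+1}<1$. The average of $\Psi_n$ over the choices of chunk $n$ is at most $\Psi_{n+1}/z_n$ plus the load of $n$. By Lemma 4.5 this is less than 1, so some choice maintains (4).

At $n=s(B)$ the estimator is fully determined, and $\varphi_B\le\Psi_n<1$. Hence $B$ does not occur. By compactness, some two-sided infinite sequence of chunks avoids every bad event. Proposition 4.4 applies to its zigzag word. ∎

## 5 Deterministic construction

*Proof of Theorem 1.3.* The bad event that Section 4 derives from a violation of length at most $n$ is supported within $O(n)$ chunks of that violation. Indeed, its order satisfies $k\le n$, and $6\sum|j|\le6k-1$. It therefore suffices to run the procedure above on $N=O(n)$ chunks and output the middle $n$ letters. There are at most eight choices at each step, so it remains to compute (4) in polynomial time.

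There are $O(N)$ 6-repeats and patterns of order 1, each with support of bounded size. For the other patterns, fix $k$, $u$ and the first slot, and use dynamic programming.

One pointer moves through the slots. A second moves from the buffer through the partners. Normalize the peak before the first slot to be 0, guess the last peak of the last slot, and check this guess when the first pointer reaches it. A state records the two pointers, the peak at each pointer, the guess, and the running values of $\sum j$, $\sum|j|$ and $\pi$. A transition passes a kept slot together with its partner, passes a hole, or advances the second pointer.

By condition 3, no chunk is passed twice. It contributes its chosen value if it has one, and is averaged uniformly otherwise. The final value of $\sum|j|$ determines the support. There are polynomially many states, and all values are rationals of polynomial bit length. ∎

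## 6 Consequences and open directions

Together with the search in [CHL+19], Theorem 1.2 places the supremum of the ternary gaps between $1/48$ and $1/13$. Its exact value remains open.

The argument gives up distance in two visible places. It charges one deletion for each differing peak, although some such differences cost two. It also bounds the distance between consecutive valleys by its worst-case average $46/7$, although the mean is 6. Recovering either loss calls for transfer matrices that track the peaks themselves, and for a finer treatment of excursions. Whether the gap $1/48$ can be reached in near-linear time is also open.

## Appendix A. Exact calculations

Throughout, $z=1.15$, which exceeds $1.1\cdot1.045$. A pattern's weight in the load is at most $z^{6k-1+3\sum|j|}$. Its first slot, its last slot and the last chunk of its support all have the same type.

### A.1 The 6-repeats

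Let $f,t,g,t'$ be the four chunks of the support. Both alternatives require $t_1=g_4$ and $g_1+g_2+g_3+t_1+t_2+t_3\equiv0$, and these conditions determine $t$ from $g$. The first alternative also requires $f_2f_3f_4=g_1g_2g_3$ and $t'_1=t_2$. The second also requires $f_3f_4=g_2g_3$ and $t'_1t'_2=t_2t_3$. The numbers of possible pairs $(f,t')$ are as follows.

| $g$ | $t$ | first | second | both |
|---|---|---|---|---|
| `++-+` | `+--` | 6 | 6 | 4 |
| `++--` | `--+` | 6 | 3 | 2 |
| `+++-` | `---` | 0 | 2 | 0 |
| `+--+` | `++-` | 3 | 1 | 1 |

Including the negated words, the probability is $40/48^2$. The load is $(40/2304)\cdot1.045^2\cdot1.1<0.0209$.

### A.2 Transfer matrices

Compare two independent chunks of the same type. The *offset* is the difference between corresponding peaks. The differences between the partial sums of the two chunks have the multiplicities below. Each entry is listed up to sign, and both signs are equally frequent.

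- For $\mathcal T$: 000 six times; 001, 011, 012, 110, 111, 122 four times each; 102, 120, 121 twice each.
- For $\mathcal F$: 0000 eight times; 0001, 0010, 0011, 0110, 0111, 0121, 1100, 1101, 1111, 1211, 1221, 1222 four times each; 1020, 1202, 1210, 1212 twice each.

Index rows by whether the offset before the chunk is zero or nonzero, and columns by the offset at its last peak. Mark each differing peak by $u$. The 36 and 64 pairs of chunks are then counted by
$$T=\begin{pmatrix}6+6u^2&4u+10u^2+10u^3\\2+5u+5u^2&2u+8u^2+14u^3\end{pmatrix},$$
$$F=\begin{pmatrix}8+4u+10u^2+2u^3&4u+4u^2+14u^3+18u^4\\2+8u+8u^2+2u^3&8u^2+12u^3+24u^4\end{pmatrix}.$$

Let $R$ be a maximal interval of kept slots. Let $M_R(\delta)$ be its number of differing peaks, computed from the steps with starting offset $\delta$. Then
$$S_R:=\sum_{\delta\in\mathbb Z_3}\mathbb E\,u^{M_R(\delta)}=(1,2)\Bigl(\prod\nolimits_R\Bigr)\mathbf 1,$$
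where $\prod_R$ is the ordered product of $T/36$ and $F/64$ along $R$.

The true starting offset of the first such interval includes the sum of the buffer. The buffer is independent of all kept slots and partners, and these chunks are all distinct. Summing over all possible starting offsets therefore gives
$$\mathbb E\,u^M\le\theta\prod_R S_R,\tag{5}$$
coefficient by coefficient. Here $\theta=1/3$ for a $\mathcal T$-buffer, and $\theta=1/2$ for an $\mathcal F$-buffer.

### A.3 Order one

If the first slot is an $\mathcal F$-chunk, the buffer is a $\mathcal T$-chunk and we use (5).

If the first slot is a $\mathcal T$-chunk, we improve (5) slightly. The true starting offset is the sum of all the slots and the buffer. Suppose some $\mathcal T$-slot has the same steps as its partner, and take the first such slot. Changing their common value does not affect $M_R(\delta)$, and it makes the true offset uniform. These outcomes therefore receive the factor $1/3$. The other outcomes receive at most $1/2=1/3+1/6$, and they are counted by replacing $T$ with
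$$T^\circ=T-\operatorname{diag}(6,6u^3).$$

The next table gives the coefficients of $u^0,\dots,u^5$.

| vector | first entry | second entry |
|---|---|---|
| $(1,2)FT$ | 72, 128, 288, 352, 578, 556 | 0, 48, 208, 496, 776, 1036 |
| $FTF\mathbf 1$ | 384, 704, 2480, 4880, 9840, 15256 | 96, 496, 1328, 3304, 7248, 12968 |
| $(1,2)TF$ | 80, 136, 384, 532, 708, 388 | 0, 40, 80, 308, 688, 1212 |
| $TFT\mathbf 1$ | 288, 432, 2072, 3400, 7068, 10608 | 96, 392, 1248, 3000, 5972, 9634 |
| $(1,2)T^\circ F$ | 32, 112, 324, 496, 612, 292 | 0, 16, 56, 224, 580, 1116 |
| $T^\circ FT^\circ\mathbf 1$ | 0, 0, 32, 640, 3000, 6960 | 0, 80, 576, 1908, 4436, 8158 |

Multiply the first row by the second, the third by the fourth, and the fifth by the sixth. The coefficients through degree 5 sum to $12483776$, $9991360$ and $1434016$. The probabilities for an $\mathcal F$-start and a $\mathcal T$-start are therefore at most
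$$\frac{12483776}{3\cdot64^3\cdot36^2}<0.01225,\qquad\frac{9991360+1434016/2}{3\cdot36^3\cdot64^2}<0.01868 .$$
Multiplying by $z^5<2.0114$ gives loads below $0.0247$ and $0.0376$.

### A.4 Higher orders

Direct substitution verifies the entrywise inequalities
$$Tw_F\le36\lambda_Tw_T,\quad Fw_T\le64\lambda_Fw_F,\quad T\mathbf 1\le36\kappa_T\lambda_Tw_T,\quad F\mathbf 1\le64\kappa_F\lambda_Fw_F$$
for the following column vectors and constants.

| $u$ | $w_T$ | $w_F$ | $\lambda_T$ | $\lambda_F$ | $\kappa_T$ | $\kappa_F$ |
|---|---|---|---|---|---|---|
| $1/2$ | $(1,0.79)$ | $(1,0.71)$ | 0.322 | 0.272 | 1.15 | 1.08 |
| $1/4$ | $(1,0.58)$ | $(1,0.48)$ | 0.201 | 0.165 | 1.14 | 1.14 |

Thus $S_R\le\bigl((1,2)w\bigr)\,\kappa\prod_R\lambda$, where $w$ belongs to the first slot of $R$ and $\kappa$ to the last. Put $\Lambda=\lambda_T\lambda_F$.

**Patterns without holes.** Here $u=1/2$, and
$$\sum_{k\ge2}\Lambda^{3k-1}(2z)^{6k-1}<0.0546.$$
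By (5), the two loads are at most
$$\tfrac12\cdot2.58\cdot1.15\cdot0.322\cdot0.0546<0.0261,\qquad\tfrac13\cdot2.42\cdot1.08\cdot0.272\cdot0.0546<0.0130 .$$

**Patterns with holes.** Here $u=1/4$ and $S_R\le2.5\prod_R\lambda$. Give a hole the weight $u^{\text{price}}z^{3|j|}/\prod\lambda$, with the product taken over its slots. Lengthening a hole by two chunks raises its price by 3, which multiplies its weight by $u^3/\Lambda<0.472$.

By condition 1, the two shortest outer holes at a given end have $m=10$ or $11$, with price 8, and $m=14$, with price 10. The total weight of the outer holes at one end is therefore at most
$$\frac{u^8/(\Lambda\lambda_F)+u^{10}/\Lambda^2}{0.528}<0.007 .$$

The two shortest inner holes with $j=0$ and a given first slot have $m=14$, with price 13, and $m=17$ or $18$, with price 14 or 15. Inner holes with $j\ne0$ may have any length. Put $\rho=u^6z^3<0.0004$. The total weight of the inner holes with a given first slot is at most
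$$\frac{u^{13}/\Lambda^2+u^{14}/(\Lambda^2\lambda_T)}{0.528}+\frac{u^8/\lambda_T+u^{10}/\Lambda}{0.528}\cdot\frac{2\rho}{1-\rho}<0.00006 .$$

The number of maximal kept intervals is at most one more than the number of inner holes. So each inner hole brings at most one further factor $2.5$. Summing (5) over all nonempty families of holes bounds the load by
$$\frac{2.5}{2}\,\lambda\sum_{k\ge2}\Lambda^{3k-1}(4z)^{6k-1}\Bigl(1.007^2\cdot1.00015^{6k-1}-1\Bigr),$$
where $\lambda$ is $\lambda_T$ or $\lambda_F$ according to the type of the chunk.

By induction on $k$, the last factor is at most $0.016\cdot1.06^{k-2}$. Also $\Lambda^5(4z)^{11}<0.783$ and $\Lambda^3(4z)^6<0.3457$. The sum is therefore less than
$$\frac{0.016\cdot0.783}{1-1.06\cdot0.3457}<0.0198 .$$
The two loads are below $0.0050$ and $0.0041$. This completes the proof of Lemma 4.5.

## References

[CHL+19] K. Cheng, B. Haeupler, X. Li, A. Shahrasbi and K. Wu. Synchronization strings: Highly efficient deterministic constructions over small alphabets. *SODA 2019*, 2185–2204. Full version: arXiv:1803.03530.

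[CR16] S. Camungol and N. Rampersad. Avoiding approximate repetitions with respect to the longest common subsequence distance. *Involve* 9 (2016), 657–666.

[HS17] B. Haeupler and A. Shahrasbi. Synchronization strings: Codes for insertions and deletions approaching the Singleton bound. *STOC 2017*, 33–46.

[Mil12] J. S. Miller. Two notes on subshifts. *Proc. Amer. Math. Soc.* 140 (2012), 1617–1622.

[Pan84] J.-J. Pansiot. À propos d'une conjecture de F. Dejean sur les répétitions dans les mots. *Discrete Appl. Math.* 7 (1984), 297–311.

[Ros26] M. Rosenfeld. Avoiding squares over words with lists of size three. arXiv:2611.26768, 2026.

[Shu10] A. M. Shur. On ternary square-free circular words. *Electron. J. Combin.* 17 (2010), R140.

[XFQT26] H. Xu, S. Fu, Y. Qiao and D. Tao. Synchronization strings over the optimal alphabet. arXiv:2609.04122, 2026.
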